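\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\NN{{\mathbb N}}
\def\J{\mathcal J}
\def\V{\mathcal V}
\def\K{\mathcal K}
\def\Pr{\overrightarrow{P}}
\def\Pl{\overleftarrow{P}}

\begin{document}

\title{Local embeddability into finite semigroups within a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a semigroup satisfies some identities and is locally embeddable into finite semigroups (LEF). We ask when the finite semigroups can be chosen to satisfy the same identities. A finitely based periodic variety allows this for all its LEF members exactly when they are locally finite. A proper finitely based non-periodic variety generated by monoids allows it exactly when its finitely presented members are residually finite. In these classes the failures are extreme: for instance, there is an LEF semigroup satisfying $x^2=0$ such that each finite semigroup divides all of its sufficiently good finite approximations. We also prove that every $\J$-trivial semigroup is locally wrapped by finite semigroups (LWF), and determine, modulo groups, all finitely based varieties in which LWF and LEF coincide.

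\medskip
\noindent finite semigroups, local embeddability into finite, semigroup varieties, Zimin words
\end{abstract}

\section*{Introduction}

How much of an infinite algebraic structure can be seen in the finite structures obeying the same laws is an old question. Its best known form is the restricted Burnside problem, solved for groups by Zelmanov and then for finitely based varieties of semigroups by Sapir \cite{S91}. That problem concerns finite quotients. A more permissive comparison asks only that each finite part of the multiplication table occurs in some finite semigroup.

Semigroups with the latter property are called locally embeddable into finite semigroups, or LEF. The notion goes back to Evans \cite{Ev}. It was developed for groups by Vershik and Gordon \cite{GV}, for general structures by Belegradek \cite{Bel}, and for semigroups by Kudryavtsev \cite{K23,K24,K25}. The paper \cite{K25} poses a general problem: for which classes $\K$ is every LEF member of $\K$ locally embeddable into the finite members of $\K$? We call this the \emph{transfer property}. It holds for groups \cite{K23}, for inverse semigroups \cite{K24}, and for completely simple and Clifford semigroups, while it fails for cancellative and for $\J$-trivial semigroups \cite{K25}. The two counterexamples are residually finite. No such example can work for a class defined by identities, since the class contains the finite quotients of its members. In \cite{K25} it is also shown, by two $\J$-trivial examples, that being locally wrapped by finite semigroups (LWF) is strictly weaker than being LEF.

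We solve the transfer problem for finitely based varieties which are periodic or generated by monoids. Apart from the variety of all semigroups, transfer holds there only for the obvious reasons.
\begin{itemize}
\item A periodic variety has the transfer property if and only if its LEF members are locally finite. If its groups are locally finite, this means that some Zimin word is not an isoterm (Theorem \ref{thm_per}).
\item A proper non-periodic variety generated by monoids has the transfer property if and only if its finitely presented members are residually finite. This too can be read off from the identities (Theorem \ref{thm_mon}).
\end{itemize}
Both results rest on Theorem \ref{thm_wild}, which constructs, inside a given variety, an LEF semigroup whose finite approximations have every finite semigroup as a divisor. We then give a simple sufficient condition for being LWF, which covers all $\J$-trivial semigroups (Theorem \ref{thm_lwf}). Finally, Theorem \ref{thm_all} treats all finitely based varieties, modulo groups. It shows that one and the same condition is equivalent to transfer in every finitely based subvariety, to all members being LEF, and to all LWF members being LEF. For one family of non-periodic varieties we do not decide transfer in the variety itself; see Remark \ref{rem_open}.

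The closest earlier work is that of Sapir \cite{S87,S88,SW}, surveyed in \cite{S15}. The condition in Theorem \ref{thm_all} is his criterion for decidability of the uniform word problem in the finite members of a variety, and the positive halves of our classifications follow from his theorems. We also borrow his idea of simulating a machine on words which the identities cannot change. Pumping such a machine inside a finite semigroup goes back to Gurevich \cite{Gur}, and a similar pumping drives the examples of \cite{K25}. Those arguments show that certain finite approximations do not exist. The new difficulty here is to produce approximations at every scale whose limit lies in the variety, while forcing all of them out of it.

Section 1 collects definitions and the results of Sapir that we use. Section 2 deals with the transfer property, and Section 3 with LWF semigroups.

\section{Preliminaries}

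\begin{definition}
An \emph{approximating pair} for a finite subset $H$ of a semigroup $S$ consists of a finite semigroup $F$ and an injective map $f:H\to F$ with $f(xy)=f(x)f(y)$ whenever $x,y,xy\in H$. The semigroup $S$ is \emph{LEF} if each of its finite subsets has an approximating pair. It is \emph{locally embeddable into the finite members of} a class $\K$ if $F$ can always be chosen in $\K$. The class $\K$ has the \emph{transfer property} if this is so for every LEF semigroup in $\K$.
\end{definition}

\begin{definition}[\cite{K24}]
A semigroup $S$ is \emph{LWF} if for each finite $H\subseteq S$ there are a finite semigroup $D$ and a map $d:D\to S$ such that $H\subseteq d(D)$ and $d(xy)=d(x)d(y)$ whenever $d(x),d(y)\in H$.
\end{definition}

Every LEF semigroup is LWF \cite{K24}. A semigroup \emph{divides} $F$ if it is a quotient of a subsemigroup of $F$. When $S$ is given as a quotient of $X^+$ with $X$ finite, $H_\ell$ denotes the set of elements represented by words of length at most $\ell$. The following facts are standard.

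\begin{lemma}\label{lem_basic}
\begin{enumerate}[(i)]
\item An approximating pair $(F,f)$ for $H_\ell$ gives a homomorphism $\psi:X^+\to F$ such that two words of length at most $\ell$ have the same image if and only if they are equal in $S$.
\item Let $\equiv_m$, $m\ge1$, be congruences of finite index on $X^+$. Fix a non-principal ultrafilter on $\NN$, and identify $u$ with $v$ if $u\equiv_m v$ for almost all $m$. The resulting quotient of $X^+$, which we call the \emph{limit} of the $\equiv_m$, is LEF.
\item If every semigroup finitely presented in a variety $\V$ is residually finite, then every member of $\V$ is locally embeddable into the finite members of $\V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\psi$ agree with $f$ on letters. By induction it agrees with $f$ on words of length at most $\ell$.

(ii) Choose words representing the elements of a finite set $H$. The finitely many equalities and inequalities describing $H$ hold simultaneously in some $X^+/{\equiv_m}$.

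(iii) The set $H$ embeds into the semigroup presented in $\V$ by the partial multiplication table of $H$. Some finite quotient of that semigroup separates $H$.
\end{proof}

The congruences in (ii) will be syntactic. The \emph{syntactic congruence} of finitely many languages $K_i\subseteq X^+$ identifies two words if replacing either by the other, in any context, never changes membership in any $K_i$. It has finite index when the $K_i$ are regular. All words which are not factors of words in $\bigcup K_i$ lie in one class.

Identities are written $u\approx v$, and substitutions send variables to non-empty words. A variety is \emph{proper} if it does not contain all semigroups. A proper variety omits some finite monoid, because a non-trivial identity fails in the quotient of a free monoid by the ideal of all sufficiently long words. A variety is non-periodic exactly when it contains $(\NN,+)$, that is, when all its identities are \emph{balanced}: each variable occurs equally often on both sides. A word $w$ is an \emph{isoterm} for $\V$ if $\V$ satisfies no identity $w\approx w'$ with $w'\ne w$. The \emph{Zimin words} are $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$. They have no factors of the form $ww$.

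Using $2\times2$ matrix units, put
$$\Pr=\{e_{11},e_{12},0\},\qquad \Pl=\{e_{11},e_{21},0\},\qquad T=\{e_{11},e_{12},e_{22},0\}.$$
Let $U=\Pl\times\Pr^1$, and let $U^*=\Pr\times\Pl^1$ be its dual. Each of $T,U,U^*$ contains copies of both $\Pr$ and $\Pl$.

\begin{proposition}[Sapir]\label{prop_sapir}
Let $\V$ be a finitely based variety for which some Zimin word is not an isoterm.
\begin{enumerate}[(i)]
\item \emph{\cite{S87}} If $\V$ is non-periodic, or if all groups in $\V$ are locally finite, then every periodic semigroup in $\V$ is locally finite.
\item \emph{\cite{S91}} If $\V$ is periodic, then for each $k$ the orders of its finite $k$-generated members are bounded.
\item \emph{\cite{S88}, see also \cite[Sections 4 and 5]{S15}} If $\V$ is non-periodic and contains none of $T,U,U^*$, then every semigroup finitely presented in $\V$ is residually finite.
\end{enumerate}
\end{proposition}

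\begin{definition}
An identity $u\approx v$ is \emph{inert} if $\theta(u)=\theta(v)$ for every substitution $\theta$ such that $\theta(u)$ or $\theta(v)$ is a factor of a Zimin word. A possibly empty word $w$ is \emph{$n$-rigid} if $\theta(u)=\theta(v)$ whenever $u\approx v$ is an inert identity in at most $n$ variables and $\theta(u)$ is a factor of $w$.
\end{definition}

All Zimin words are isoterms for a variety if and only if its defining identities are inert. If these identities are inert and have at most $n$ variables, then all non-empty $n$-rigid words are isoterms as well.

By a \emph{uniform morphism} we mean an endomorphism $\gamma$ of $A^*$, with $A$ finite, which sends all letters to words of one length $r\ge2$, together with a letter $a_0$ such that $\gamma(a_0)=a_0\sigma$ for some word $\sigma$. Its \emph{fixed point} is the infinite word $t=a_0\,\sigma\,\gamma(\sigma)\,\gamma^2(\sigma)\cdots$.

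\begin{proposition}[Sapir \cite{S87}; see also \cite{ADV}]\label{prop_word}
For each $n$ there is a uniform morphism such that all factors of its fixed point are $n$-rigid.
\end{proposition}

Sapir's morphism has $r=6n+2$ and $|A|=r^2$. His result is usually stated in an equivalent form: an identity in at most $n$ variables which fails in the Rees quotient of $A^+$ by the non-factors of $t$ implies a non-trivial identity $Z_{n+1}\approx W$.

\section{LEF and semigroup identities}

We first single out the varieties in which our construction works.

\begin{definition}
A variety $\V$ is \emph{rich} if at least one of the following holds:
\begin{enumerate}[(a)]
\item $\V$ is finitely based and all Zimin words are isoterms for $\V$;
\item $\V$ is non-periodic and all words $x^iyz^j$, $i,j\ge0$, are isoterms for $\V$.
\end{enumerate}
\end{definition}

A non-periodic variety containing $T$ is rich. Indeed, for $x=e_{11}$, $y=e_{12}$ and $z=e_{22}$, the word $x^iyz^j$ is the only one among its rearrangements with a non-zero value.

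\begin{definition}
Let $\gamma$ be a uniform morphism with fixed point $t$. A \emph{$\gamma$-chain} is a non-empty word $w_0d_1w_1\cdots d_kw_k$, $k\ge0$, in which the $d_i$ are letters, each $w_i$ is obtained from a possibly empty factor of $t$ by an injective renaming of letters, and no two of these $2k+1$ parts have a letter in common.
\end{definition}

Non-empty factors of chains are chains. We show that in a rich variety chains can be made isoterms.

\begin{lemma}\label{lem_glue}
If $w_1,w_2$ are $n$-rigid words without common letters and the letter $d$ occurs in neither, then $w_1dw_2$ is $n$-rigid.
\end{lemma}
\begin{proof}
Let $u\approx v$ be an inert identity in at most $n$ variables, and let $\theta(u)$ be a factor of $w_1dw_2$. We may assume that $\theta(u)$ contains $d$. Then $u=u_1yu_2$, where $y$ is a variable and $\theta(u_i)$ is a factor of $w_i$. The possibly empty words $u_1,u_2$ have no common variable and do not contain $y$. Call a substitution $\theta_i$ on the variables of $u_i$ a \emph{Zimin substitution} for $u_i$ if $\theta_i(u_i)$ is a factor of a Zimin word. One exists, since otherwise $u_i\approx u_i^2$ would be inert, contrary to the rigidity of $w_i$.

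Take any Zimin substitutions $\theta_1,\theta_2$, and choose $N$ so that both $\theta_i(u_i)$ are factors of $Z_N$. Then $Z_{N+1}$ has a factor $\theta_1(u_1)\,g\,\theta_2(u_2)$, where $g$ contains $x_{N+1}$ once. Extend $\theta_1$ and $\theta_2$ to a substitution $\Theta$ sending $y$ to $g$ and any further variables of $v$ to $x_{N+2}$. By inertness $\Theta(v)=\Theta(u)$. Hence there are no further variables, $y$ occurs exactly once in $v$, and writing $v=v_1yv_2$ we have
$$\Theta(v_i)=\theta_i(u_i),\qquad i=1,2.$$

The substitution $\zeta$ with $\zeta(x_1)=Z_{N+1}$ and $\zeta(x_j)=x_{N+j}$ for $j\ge2$ sends $Z_k$ to $Z_{N+k}$. So $\zeta\theta_2$ is again a Zimin substitution for $u_2$, and its value on each variable contains a letter absent from $\theta_1(u_1)$. The displayed equality for the pair $\theta_1,\zeta\theta_2$ shows that $v_1$ contains no variable of $u_2$. Similarly $v_2$ contains no variable of $u_1$. Thus $v_i$ is a word in the variables of $u_i$, and $\theta_i(v_i)=\theta_i(u_i)$ for every Zimin substitution $\theta_i$ for $u_i$.

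In particular $v_1$ and $v_2$ have no common variable and admit Zimin substitutions, so the same argument applies with $u$ and $v$ interchanged. Therefore, for each $i$, either $u_i$ and $v_i$ are both empty or $u_i\approx v_i$ is inert. The rigidity of $w_i$ gives $\theta(u_i)=\theta(v_i)$, and so $\theta(u)=\theta(v)$.
\end{proof}

\begin{lemma}\label{lem_iso}
For each rich variety $\V$ there is a uniform morphism $\gamma$ such that all $\gamma$-chains are isoterms for $\V$.
\end{lemma}
\begin{proof}
In case (a), let the defining identities have at most $n$ variables and take $\gamma$ from Proposition \ref{prop_word}. By Lemma \ref{lem_glue} and induction, all chains are $n$-rigid.

In case (b), take $A=\{c\}$ and $\gamma(c)=cc$. A chain has the form $w=c_0^{n_0}d_1c_1^{n_1}\cdots d_kc_k^{n_k}$. If $\V$ satisfies $w\approx w'$, then $w'$ is a rearrangement of $w$. Substitute $y$ for $d_i$, $x$ for the letters preceding it in $w$, and $z$ for those following it. This turns $w$ into an isoterm, so the same letters precede $d_i$ in $w'$ as in $w$, and the same letters follow it. As this holds for each $i$, we get $w'=w$.
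\end{proof}

We now describe a machine which writes out the fixed point of $\gamma$. It is a uniform tag system in the sense of Cobham \cite{Cob}, with one additional instruction.

Fix a uniform morphism $\gamma$, with $A,r,\sigma,t$ as above, and a finite monoid $M$. Add a letter $\circ\notin A$ and put $\gamma(\circ)=\circ\sigma$. The infinite word $t^\circ=\circ\,\sigma\,\gamma(\sigma)\,\gamma^2(\sigma)\cdots$ is fixed by $\gamma$ and differs from $t$ only in its first letter. Let the alphabet $X$ consist of
\begin{itemize}
\item the letters $a$ and $\widetilde a$ for $a\in A$, and $\overline a$ for $a\in A\cup\{\circ\}$;
\item the \emph{heads} $p_a$ for $a\in A\cup\{\circ\}$, and $q_a$ for $a\in A$;
\item a letter $\#$, and letters $L_g,R_g$ for $g\in M$.
\end{itemize}
Bars and tildes are applied to words letter by letter. Let $X^\dagger$ be a disjoint copy of $X$, let $Y=X\cup X^\dagger$, and let $w\mapsto w^\dagger$ be the automorphism of $Y^+$ interchanging the two copies. Put $\beta=\#p_\circ\sigma$. We use the following relations and their images under $\dagger$:
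\begin{align}
\eta\, b&=\widetilde b\,\eta, \label{r1}\\
\#\,p_a\,b&=\overline a\,\#\,q_b, \label{r2}\\
q_b\,R_s&=p_b\,\gamma(b)\,R_s, \label{r3}\\
p_a\,w\,R_{gs}&=p_a\,w\,L_g\,(\beta R_s)^\dagger. \label{r4}
\end{align}
Here $\eta$ is a head, $a\in A\cup\{\circ\}$, $b\in A$, $g,s\in M$, and $w\in A^r$ with $w\ne\gamma(a)$.

By (\ref{r1})--(\ref{r3}), the head picks up a letter next to $\#$, carries it to the right end, and writes its image there. Relation (\ref{r4}) starts a new run when the word does not end with what the head should have written. This never happens in the true run from $\beta R_s$, but we will see that it must happen in every finite semigroup.

\begin{definition}
A \emph{block} is a word $B=\overline u\,\#\,\widetilde{v_1}\,\eta\,v_2$, where $\eta\in\{p_a,q_a\}$, $ua\in{\circ}A^*$ and $v_1,v_2\in A^*$. Its \emph{state} is the pair $(y,v)$ with $y=ua$, where $v=v_1v_2$ if $\eta=p_a$, and $v=v_1v_2\gamma(a)$ if $\eta=q_a$. The block is \emph{$m$-good} if
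\begin{itemize}
\item $v$ is non-empty and $|v|\equiv(r-1)|y| \pmod{rm}$;
\item every factor of length at most $m$ of the infinite word $y\,v\,\gamma(v)\,\gamma^2(v)\cdots$, called the \emph{future} of $B$, is a factor of $t^\circ$.
\end{itemize}
The block is \emph{faulty} if it ends with $p_aw$, where $w\in A^r$ and $w\neq\gamma(a)$.
\end{definition}

The block $\beta$ has state $(\circ,\sigma)$ and future $t^\circ$, so it is $m$-good for all $m$.

\begin{lemma}\label{lem_good}
Let $m\geq 1$.
\begin{enumerate}[(i)]
\item Applying (\ref{r1}) or (\ref{r2}) in either direction to an $m$-good block gives an $m$-good block of the same length. Applying (\ref{r3}) in either direction to $BR_s$, with $B$ an $m$-good block, gives another word of this form.
\item The $m$-good blocks form a regular language.
\item A faulty $m$-good block has length greater than $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
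(i) These relations take blocks to blocks, and (\ref{r1}) and (\ref{r2}) preserve length. Relations (\ref{r1}) and (\ref{r3}) do not change the state. Relation (\ref{r2}) interchanges states of the form $(y,bv)$ and $(yb,v\gamma(b))$. Both have a non-empty second component, and both have the future $y\,b\,v\,\gamma(b)\,\gamma(v)\,\gamma^2(b)\cdots$. They also give the same value to the difference tested modulo $rm$, as $|bv|-(r-1)|y|=|v\gamma(b)|-(r-1)|yb|$.

(ii) Call two words over $A\cup\{\circ\}$ equivalent if their lengths are congruent modulo $rm$ and they have the same prefixes, suffixes and factors of length at most $m$. This is a congruence of finite index, and $\gamma$ preserves it. So the classes of $y$ and $v$ determine the class of each product $yv\gamma(v)\cdots\gamma^j(v)$, and hence whether the block is $m$-good. A finite automaton can compute these two classes while reading the block.

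(iii) Let the block end with $p_aw$ and have state $(y,v)$. Its length is $|yv|+1$. Suppose that $|yv|\le m$. Then $yv$ is a factor of $t^\circ$ beginning with $\circ$, so it is a prefix of $t^\circ$. The positive numbers $|v|$ and $(r-1)|y|$ are less than $rm$ and congruent modulo $rm$, so they are equal. Thus $yv$ is the prefix of $t^\circ$ of length $r|y|$, which is $\gamma(y)$. Since $y$ ends with $a$, the last $r$ letters of $yv$ form $\gamma(a)$. This contradicts $w\ne\gamma(a)$.
\end{proof}

For $g\in M$, let $K_m(g)\subseteq Y^+$ consist of all words
$$(B_1L_{g_1})\,(B_2L_{g_2})^\dagger\,(B_3L_{g_3})\cdots$$
with $k\ge1$ bracketed \emph{pieces}, subject to the following conditions. The last piece is $B_kR_s$ instead of $B_kL_{g_k}$, and $\dagger$ is applied exactly to the pieces in even positions. All $B_j$ are $m$-good blocks, $|B_j|>m$ for $j<k$, and $g_1\cdots g_{k-1}s=g$.

\begin{lemma}\label{lem_lang}
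The languages $K_m(g)$, $g\in M$, are regular and pairwise disjoint. Each of them is closed under applying any of the relations (\ref{r1})--(\ref{r4}) and their $\dagger$-images in either direction. Every non-empty factor of length at most $m$ of a word in $K_m(g)$ is a $\gamma$-chain.
\end{lemma}
\begin{proof}
Regularity follows from Lemma \ref{lem_good}(ii), and disjointness from the uniqueness of the decomposition into pieces. Closure under (\ref{r1})--(\ref{r3}) is Lemma \ref{lem_good}(i). Relation (\ref{r4}) can be applied from left to right only if the last block is faulty. That block is then longer than $m$ by Lemma \ref{lem_good}(iii), so it may be followed by another piece, and the new block $\beta$ is $m$-good. From right to left, (\ref{r4}) deletes the last block. In both directions the product in $M$ is unchanged.

A factor of length at most $m$ cannot contain a piece other than the last. Hence it lies in at most two consecutive pieces, and these use the disjoint alphabets $X$ and $X^\dagger$. Within a piece the letters $\overline\circ$, $\#$, $\eta$ and $L_{g_j}$ or $R_s$ occur at most once. They separate three words written in three disjoint copies of $A$. These three words are copies of factors of the future which avoid $\circ$, so their factors of length at most $m$ are copies of factors of $t$. Since each piece ends with one of the separating letters, the given factor is a chain.
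\end{proof}

The next lemma shows that a finite semigroup cannot distinguish the true run from a faulty one.

\begin{lemma}\label{lem_force}
Let $\psi$ be a homomorphism from $X^+$ to a finite semigroup which respects (\ref{r1})--(\ref{r3}). Then there is a faulty block $B$ with $\psi(\beta R_s)=\psi(BR_s)$ for all $s\in M$.
\end{lemma}
\begin{proof}
For $y=ua\in{\circ}A^*$ and $v\in A^*$ put $[y,v]=\overline u\,\#\,p_a\,v$. Applying (\ref{r2}), (\ref{r1}), (\ref{r3}) and again (\ref{r1}), we obtain for $b\in A$
\begin{equation}\label{step}
\psi([y,bv]R_s)=\psi([yb,v\gamma(b)]R_s).
\end{equation}
Call $(y,v)$ \emph{reachable} if $\psi([y,v]R_s)=\psi(\beta R_s)$ for all $s$. Starting from $\beta=[\circ,\sigma]$, equation (\ref{step}) gives reachable pairs $(y_j,v_j)$ with $|y_j|=j$ and $|v_j|=(r-1)j$ for all $j\ge1$. By finiteness, $\psi(v_j)=\psi(v_{j'})$ for some $j<j'$. Then $(y_j,v_{j'})$ is reachable, and $|v_{j'}|>(r-1)|y_j|$.

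Among the reachable pairs $(y,v)$ with $|v|>(r-1)|y|$, choose one with $|y|$ minimal. As $|v|\ge r$, we can write $v=v'w$ with $w\in A^r$. Write also $y=ua$. Suppose that $w=\gamma(a)$. Then $a\ne\circ$, so $u\in{\circ}A^*$, and $(u,av')$ is reachable by (\ref{step}). But $|av'|=|v|-(r-1)>(r-1)|u|$, contrary to minimality. Hence $w\ne\gamma(a)$, and by (\ref{r1}) the block $B=\overline u\,\#\,\widetilde{v'}\,p_a\,w$ is as required.
\end{proof}

\begin{theorem}\label{thm_wild}
Every rich variety $\V$ contains a countable LEF semigroup $S$ with the following property. For each finite monoid $M$ there is a finite set $H\subseteq S$ such that $M$ divides $F$ for every approximating pair $(F,f)$ for $H$. In particular, no proper rich variety has the transfer property.
\end{theorem}
\begin{proof}
Take $\gamma$ from Lemma \ref{lem_iso} and fix $M$. Let $\equiv_m$ be the syntactic congruence of the languages $K_m(g)$, $g\in M$, and let $S_M$ be the limit of these congruences. It is LEF by Lemma \ref{lem_basic}(ii). By Lemma \ref{lem_lang}, all our relations hold in $S_M$. The words $h_s=\beta R_s$, $s\in M$, represent distinct elements of $S_M$, because $h_s\in K_m(s)$ for all $m$.

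By Lemma \ref{lem_lang} again, two words which are not chains are $\equiv_m$-equivalent for all large $m$. So the non-chains represent a single element of $S_M$, and this element is a zero. If $w,w'\in Y^+$ are distinct and $\V$ satisfies $w\approx w'$, then neither word is a chain, so both represent zero. Hence $S_M\in\V$.

Let $\ell$ be at least the length of each $h_s$ and of each side of each relation, and let $(F,f)$ be an approximating pair for $H_\ell$. The homomorphism $\psi:Y^+\to F$ from Lemma \ref{lem_basic}(i) respects the relations and separates the $h_s$. Apply Lemma \ref{lem_force} to both copies of $X$, and then use (\ref{r4}) and its $\dagger$-image. This gives faulty blocks $B$ and $C$ such that for all $g,s\in M$
$$\psi(h_{gs})=\psi(BL_g\,h_s^\dagger),\qquad \psi(h_s^\dagger)=\psi((CL_1)^\dagger\, h_s).$$
Thus the elements $e_g=\psi(BL_g(CL_1)^\dagger)$ satisfy $e_g\,\psi(h_s)=\psi(h_{gs})$. In particular
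$$e_{g_1}\cdots e_{g_k}\,\psi(h_1)=\psi(h_{g_1\cdots g_k}).$$
Since the $\psi(h_s)$ are distinct, the rule $e_{g_1}\cdots e_{g_k}\mapsto g_1\cdots g_k$ defines a homomorphism from a subsemigroup of $F$ onto $M$.

Finally, let $M$ range over all finite monoids up to isomorphism, and let $S$ consist of the elements of $\prod_MS_M$ with finitely many non-zero coordinates. This countable semigroup lies in $\V$ and contains each $S_M$. It is LEF because each of its finite subsets lies in a finite direct product of LEF semigroups. The last assertion follows since a proper variety omits some finite monoid.
\end{proof}

\begin{remark}
The variety defined by $x^2=0$, that is by $x^2y\approx x^2\approx yx^2$, is rich, and its members are $\J$-trivial. So some LEF $\J$-trivial semigroup is not locally embeddable into any proper pseudovariety of finite semigroups. In \cite{K25} this was shown for the pseudovarieties of $\J$-, $\mathcal L$- and $\mathcal R$-trivial semigroups, by an example which is moreover finitely presented. Theorem \ref{thm_wild} also rules out, for instance, the aperiodic semigroups and those with solvable subgroups.
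\end{remark}

We can now solve the transfer problem for our two families of varieties.

\begin{theorem}\label{thm_per}
A finitely based periodic variety $\V$ has the transfer property if and only if all LEF members of $\V$ are locally finite. If the groups in $\V$ are locally finite, then this is equivalent to $\V$ being locally finite, and also to some Zimin word not being an isoterm for $\V$.
\end{theorem}
\begin{proof}
A locally finite member of $\V$ is clearly locally embeddable into the finite members of $\V$. Conversely, assume that $\V$ has the transfer property. As $\V$ is proper, Theorem \ref{thm_wild} shows that some Zimin word is not an isoterm. By Proposition \ref{prop_sapir}(ii), the finite $k$-generated members of $\V$ have order at most some number $n_k$. Let $S\in\V$ be LEF and $k$-generated. By transfer and Lemma \ref{lem_basic}(i), each $H_\ell$ injects into a finite $k$-generated member of $\V$. Hence $|S|\le n_k$. Subsemigroups of LEF semigroups are LEF, so all LEF members of $\V$ are locally finite.

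If the groups in $\V$ are locally finite and some Zimin word is not an isoterm, then $\V$ is locally finite by Proposition \ref{prop_sapir}(i). This closes the cycle of implications.
\end{proof}

\begin{theorem}\label{thm_mon}
Let $\V$ be a proper finitely based non-periodic variety generated by monoids. The following are equivalent:
\begin{enumerate}[(i)]
\item $\V$ has the transfer property;
\item some Zimin word is not an isoterm for $\V$, and for some $k\ge1$ the variety $\V$ satisfies $x^{2k}y\approx x^kyx^k$ or $yx^{2k}\approx x^kyx^k$;
\item every semigroup finitely presented in $\V$ is residually finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). By Theorem \ref{thm_wild}, $\V$ is not rich. So some Zimin word is not an isoterm, and $\V$ satisfies a balanced identity $x^iyz^j\approx w$ with $w\ne x^iyz^j$. In $w$ either some $x$ follows $y$ or some $z$ precedes $y$. In the first case, substitute the identity element for $z$ in the generating monoids. We obtain $x^iy\approx x^{i-d}yx^d$ with $1\le d\le i$. Applying this identity $i$ times gives $x^{2k}y\approx x^kyx^k$ for $k=id$. The second case is dual. This proves (ii).

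The first identity in (ii) fails in $\Pr$ and the second in $\Pl$. So (ii) excludes $T,U,U^*$ from $\V$, and (iii) follows from Proposition \ref{prop_sapir}(iii). Finally, (iii) implies (i) by Lemma \ref{lem_basic}(iii).
\end{proof}

The semigroup $U$ leads to a milder failure of transfer. The construction uses commuting counters, as in Sapir's simulation of Minsky machines \cite{S88}. Every identity $w\approx w'$ of $U\times\NN$ has the following properties, where $y$ is any variable occurring once in $w$:
\begin{enumerate}[(U1)]
\item it is balanced;
\item the same variables occur after $y$ in $w$ and in $w'$;
\item if $w$ begins with $y$, then so does $w'$.
\end{enumerate}
For (U2), evaluate in $\Pr^1$, sending $y$ to $e_{12}$, one other variable to $e_{11}$, and the rest to $1$. For (U3), evaluate in $\Pl$, sending $y$ to $e_{21}$ and the rest to $e_{11}$.

\begin{proposition}\label{prop_U}
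The variety generated by $U\times\NN$ satisfies $xy^2x\approx y^2x^2$. It contains an LEF semigroup which is not locally embeddable into the finite semigroups satisfying this identity.
\end{proposition}
\begin{proof}
The identity is balanced. In $\Pr^1$ and $\Pl$ both sides vanish if a variable takes the value $e_{12}$ or $e_{21}$, and the other elements commute. This proves the first assertion.

Let $W$ be the set of words over $\{a,b,d\}$ with exactly one $d$ and no $b$ after it. Write $|w|_a$ for the number of occurrences of $a$ in $w$. Consider the regular languages
$$K_m=\{qwe: w\in W,\ |w|_a\equiv|w|_b \ (\mathrm{mod}\ m)\}\cup\{ea^ie: i\ge1,\ m\mid i\}$$
over $\{a,b,d,e,q\}$, and let $S$ be the limit of their syntactic congruences. Each $K_m$ is closed under applying, in either direction, the relations
\begin{equation}\label{rU}
q=qab,\qquad ab=ba,\qquad ad=da
\end{equation}
and the relation $qad=ea$. So these hold in $S$. Also $aee=ee\ne qde$ in $S$, as $qde\in K_m$ while $ee$ is not a factor of any word in $K_m$.

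Let $w\approx w'$ be an identity of $U\times\NN$ over our alphabet, and let $m\ge|w|$. We claim that replacing a factor $w$ by $w'$ keeps a word in $K_m$. If the word is $ea^ie$, then $w$ is $a^j$, $ea^j$ or $a^je$, and $w'=w$ by (U1)--(U3). Otherwise each of $q,d,e$ occurs at most once. Then (U1) preserves the number of occurrences of each letter, (U3) keeps $q$ first, and (U2) keeps $e$ last and keeps every $b$ before $d$. This proves the claim. By symmetry $w=w'$ in $S$, so $S$ lies in the variety.

Now take an approximating pair $(F,f)$ for $H_3$, and compute with the images of the letters in $F$. Choose $k$ so that $a^k$ is idempotent. By (\ref{rU}) we have $q=qa^kb^k$, and hence
\begin{equation}\label{pump}
qa^{2k}=qa^{3k}b^k=q,\qquad qd=qa^{2k}d=qad\,a^{2k-1}.
\end{equation}
Therefore $qde=ea^{2k}e$. If $F$ satisfied $xy^2x\approx y^2x^2$, we would get $qde=a^{2k}ee=ee$, a contradiction.
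\end{proof}

Unlike Theorem \ref{thm_wild}, this failure does not pass to all larger proper varieties.

\begin{example}\label{ex}
The variety $\V$ defined by $zxyx\approx zyx^2$ contains $U\times\NN$, as a direct check shows. Nevertheless it has the transfer property.

Let $H$ be a $k$-element subset of an LEF member of $\V$. Approximating all products of at most $k+3$ elements of $H$, we get an approximating pair $(F,f)$ for $H$ with $F$ generated by $f(H)$, in which $zxyx=zyx^2$ holds whenever $z,x$ are generators and $y$ is a product of at most $k$ generators. We show that $F\in\V$.

For such $z,x,y$ and $n\geq1$ we have $zyx^n=zx^{n-1}yx$. Hence, for distinct generators $x_1,\dots,x_j$, exponents $n_i\ge1$, and $c$ either empty or a further generator,
$$z\,c\,x_1^{n_1}\cdots x_j^{n_j}=z\,x_1^{n_1-1}\cdots x_j^{n_j-1}\,c\,x_1\cdots x_j.$$
Use this with $c=x$, then replace $x\,x_1\cdots x_j\,x$ by $x_1\cdots x_j\,x^2$, and then use it backwards with $c$ empty. The result is
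$$z\,x\,x_1^{n_1}\cdots x_j^{n_j}\,x=z\,x_1^{n_1}\cdots x_j^{n_j}\,x^2.$$
By induction on $|w|$ it follows that $zw=z\widehat w$ in $F$ for each word $w$ in the generators, where $\widehat w$ is obtained by gathering all occurrences of each letter at its last occurrence. The two sides of any instance of the defining identity reduce in this way to the same word.
\end{example}

\section{LWF semigroups}

In \cite{K25} two particular $\J$-trivial semigroups are shown to be LWF. We prove that all $\J$-trivial semigroups are. The proof separates the sets of accurate products of \cite{K24} by regular languages, using a standard regular approximation of context-free grammars (see \cite{Ned}).

\begin{theorem}\label{thm_lwf}
Let $S$ be a semigroup in which, for all $s\in S$ and $u,v\in S^1$,
\begin{equation}\label{quasi}
usv=s\quad\Longrightarrow\quad us=s.
\end{equation}
Then $S$ is LWF. In particular, every $\J$-trivial semigroup is LWF, and so is every semigroup in which each element $x$ satisfies $x^n=x^{n+1}$ for some $n$.
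\end{theorem}
\begin{proof}
If $usv=s$, then $us\mathrel{\J}s$ and $s=u^nsv^n$ for all $n$. So both special cases satisfy (\ref{quasi}).

We may assume that $S$ is infinite. Given a finite $H\subseteq S$, put $K=H\cup H^2$ and choose $s_0\in S\setminus K$. Regard $K$ as an alphabet. Let $W_h\subseteq K^+$, $h\in K$, be the smallest languages such that $h\in W_h$, and $W_{h_1}W_{h_2}\subseteq W_h$ whenever $h=h_1h_2$ in $S$. It is enough to find regular languages $V_h\supseteq W_h$ such that each word in $V_h$ has value $h$ in $S$. Indeed, let $\pi:K^+\to D$ be the quotient map for their syntactic congruence. The $V_h$ are disjoint, so the sets $\pi(W_h)$ are disjoint. The map $d$ equal to $h$ on $\pi(W_h)$ and to $s_0$ elsewhere then has the required properties.

Form a directed graph on $K$ with edges from $h$ to $h_1$ and to $h_2$ whenever $h=h_1h_2$. We construct the $V_h$ for one strongly connected component $C$ at a time, assuming that they are known for all vertices outside $C$ which are reachable from $C$.

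For $h,k\in C$ we can write $h=ukv$ and $k=u'hv'$ with $u,v,u',v'\in S^1$. Then $h=uu'hv'v$, so $uu'h=h$ by (\ref{quasi}), and $uk=hv'$. Consequently
$$\mu(h,k)=uk=hv'$$
does not depend on either factorisation. We have $\mu(h,h)=h$. For $h,k,h_1,k_1\in C$ and $s\in S$, the two expressions for $\mu$ give
\begin{align*}
\mu(h,k)&=s\,\mu(h_1,k)\ \text{ if } h=sh_1, & \mu(h,k)&=\mu(h_1,k)\ \text{ if } h=h_1s,\\
\mu(h,k)&=\mu(h,k_1)\,s\ \text{ if } k=k_1s, & \mu(h,k)&=\mu(h,k_1)\ \text{ if } k=sk_1.
\end{align*}
Moreover, if $h_1$, $h_2$ and $l=h_1h_2$ all lie in $C$, then
\begin{equation}\label{mu}
\mu(h,h_1)\,\mu(h_2,k)=\mu(h,k).
\end{equation}
To see this, write $h=ulv$, $k=u'lv'$ and $l=u''hv''$. The left side is $uh_1\cdot h_2v'=ulv'$. Since $ul=\mu(h,l)=hv''$, this equals $hv''v'$. That is the right side, because $k=u'u''hv''v'$.

Consider a finite automaton with states $h^-,h^+$ for $h\in C$, whose edges are labelled by regular languages. For each $h\in C$ there is an edge $h^-\to h^+$ labelled by the letter $h$. For each factorisation $h=h_1h_2$ with $h\in C$ and $h_1,h_2\in K$ we add the following edges, an unlabelled edge reading the empty word:
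\begin{itemize}
\item if $h_1,h_2\notin C$, an edge $h^-\to h^+$ labelled $V_{h_1}V_{h_2}$;
\item if only $h_2\in C$, an edge $h^-\to h_2^-$ labelled $V_{h_1}$ and an edge $h_2^+\to h^+$;
\item if only $h_1\in C$, an edge $h^-\to h_1^-$ and an edge $h_1^+\to h^+$ labelled $V_{h_2}$;
\item if $h_1,h_2\in C$, edges $h^-\to h_1^-$, $h_1^+\to h_2^-$ and $h_2^+\to h^+$.
\end{itemize}
Let $V_h$ be the regular language read along paths from $h^-$ to $h^+$. Induction on the length of words gives $W_h\subseteq V_h$.

We claim that each word read along a path from $h^-$ to $k^+$ has value $\mu(h,k)$, and argue by induction on the length of the path. If the path contains an edge $h_1^+\to h_2^-$, cut it there and use (\ref{mu}). Otherwise it consists of edges between minus states, then one edge $l^-\to l^+$ reading a word of value $l=\mu(l,l)$, then edges between plus states. In that case the claim follows from the four formulas preceding (\ref{mu}). Taking $k=h$ completes the proof.
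\end{proof}

The machines of Section 2 now provide LWF semigroups which are not LEF.

\begin{proposition}\label{prop_nonlef}
If a variety $\V$ is rich or contains $U\times\NN$, then it contains a finitely generated semigroup which is LWF but not LEF.
\end{proposition}
\begin{proof}
Suppose that a language $O$ is closed under applying certain relations in either direction. Let $N$ be the semigroup defined by these relations together with $w=0$ for all words $w$ which are not factors of words in $O$. The relations take factors to factors. So the factors are non-zero in $N$, and two of them are equal only if the given relations connect them.

Let $\V$ be rich. Take $\gamma$ from Lemma \ref{lem_iso}, let $M$ be trivial, and write $R=R_1$. Use the alphabet $X$ and the relations (\ref{r1})--(\ref{r3}), and let $O$ be the set of words obtainable from $\beta R$. By Lemma \ref{lem_good}, each word in $O$ is $BR$ for a block $B$ which is $m$-good for all $m$, and hence not faulty. By Lemma \ref{lem_lang} all non-zero words are chains, so $N\in\V$.

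In $N$ we have $\beta R\ne0$, while $p_awR=0$ for $w\in A^r\setminus\{\gamma(a)\}$. An approximating pair for $H_{r+3}$ would give a homomorphism $\psi$ respecting (\ref{r1})--(\ref{r3}), with $\psi(xp_awR)=\psi(p_awR)\ne\psi(\beta R)$ for all letters $x$ and all such $a,w$. This contradicts Lemma \ref{lem_force}, so $N$ is not LEF. To check (\ref{quasi}), let $usv=s\ne0$. If a word for $s$ contains $R$, then $v$ is empty, since nothing follows $R$ in a word of $O$. Otherwise only the length-preserving relations (\ref{r1}) and (\ref{r2}) apply to it, so $u$ and $v$ are both empty. Thus $N$ is LWF by Theorem \ref{thm_lwf}.

Now let $\V$ contain $U\times\NN$. Use the alphabet $\{a,b,d,q\}$, the relations (\ref{rU}), and $O=\{qw:w\in W,\ |w|_a=|w|_b\}$, with $W$ as in Proposition \ref{prop_U}. Suppose that $w\approx w'$ holds in $\V$ and $w\ne0$ in $N$. By (U1)--(U3), the two commutation relations bring $w$ and $w'$ to the same word $q^\varepsilon a^ib^jd^\delta$. Hence $N\in\V$.

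Here $qd\ne0$ and $qad=0$, so (\ref{pump}) shows that $H_4$ has no approximating pair. Finally, let $usv=s\ne0$. If a word for $s$ contains $q$, then $u$ is empty. Otherwise only the commutation relations apply to it, so again $u$ is empty. Thus (\ref{quasi}) holds and $N$ is LWF.
\end{proof}

Our last result combines the two questions for arbitrary finitely based varieties.

\begin{theorem}\label{thm_all}
Let $\V$ be a finitely based variety which is non-periodic or whose groups are locally finite. The following are equivalent:
\begin{enumerate}[(i)]
\item every finitely based subvariety of $\V$ has the transfer property;
\item every member of $\V$ is LEF;
\item every LWF member of $\V$ is LEF;
\item every semigroup finitely presented in $\V$ is residually finite;
\item some Zimin word is not an isoterm for $\V$, and $\V$ is periodic or contains none of $T,U,U^*$.
\end{enumerate}
If moreover $\V$ is proper, and is periodic or generated by monoids, then these conditions are equivalent to $\V$ itself having the transfer property.
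\end{theorem}
\begin{proof}
Condition (v) implies (iv) by parts (i) and (iii) of Proposition \ref{prop_sapir}. Condition (iv) implies (ii) by Lemma \ref{lem_basic}(iii), and (ii) implies (iii). If (v) holds, then every finitely based subvariety also satisfies (v). It satisfies the hypothesis of the theorem as well, by Proposition \ref{prop_sapir}(i). So it satisfies (iv) and has the transfer property. Thus (v) implies (i).

Assume that (v) fails. Then $\V$ is rich, or contains $U\times\NN$ or its dual. So (iii) fails by Proposition \ref{prop_nonlef} or its dual. To see that (i) fails, we add one identity to a basis of $\V$.
\begin{itemize}
\item If all Zimin words are isoterms, add the inert identity $x^2\approx x^3$.
\item If $\V$ contains $T\times\NN$, add $x^2y^2\approx y^2x^2$, which holds in $T\times\NN$.
\item If $\V$ contains $U\times\NN$, add $xy^2x\approx y^2x^2$, and dually for $U^*$.
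\end{itemize}
In the first two cases the subvariety is proper and rich, so Theorem \ref{thm_wild} applies. In the third case Proposition \ref{prop_U} applies.

The final assertion follows from Theorems \ref{thm_per} and \ref{thm_mon}.
\end{proof}

\begin{remark}\label{rem_open}
Among finitely based non-periodic varieties, we leave the transfer property undecided only for those which contain $U$ or $U^*$, omit $T$, and have a Zimin word that is not an isoterm. Both answers occur there. The variety of Example \ref{ex} has the property, and by Proposition \ref{prop_U} its subvariety defined by $xy^2x\approx y^2x^2$ does not. In particular, the last assertion of Theorem \ref{thm_all} does not extend to all proper finitely based varieties.
\end{remark}

\end{document}
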